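\documentclass[onecolumn,letterpaper]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}{Remark}

\def\sM{\mathsf{M}}
\def\FF{\mathbb{F}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cE{\mathcal{E}}
\def\rE{\mathrm{E}}
\def\ee{\mathrm{e}}
\def\bX{\mathbf{X}}

\begin{document}
\title{Exponential security of $\varepsilon$-almost dual universal$_2$ hash functions:
a short proof by averaged tests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hayashi proved that $\varepsilon$-almost dual universal$_2$ hash functions attain the
exponents known for universal$_2$ hash functions, both for the $L_1$ distinguishability
and for the modified mutual information.
This paper gives one short proof for both criteria.
We write each criterion as the expectation of a function of the source, and bound two norms
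of this function directly from dual universality.
H\"older's inequality then gives the exponents.
No leftover hashing lemma, continuity bound for entropy, or interpolation theorem is needed.
In addition, a single change of measure gives the exact exponents of the smoothing of
min entropy and of R\'enyi entropy of order 2 under both criteria.
\end{abstract}

\section{Introduction}
\subsection{Exponential evaluation under dual universality}
Privacy amplification turns a partially leaked random variable into a secret key by
applying a random hash function, usually a universal$_2$ one \cite{BBCM,HILL}.
For an independent and identically distributed source and a key rate below the conditional
entropy, the leaked information decreases exponentially.
Exponents were obtained in \cite{H-leaked} for the modified mutual information and in
\cite{H-tight} for the $L_1$ distinguishability.

Tsurumaru and Hayashi \cite{Tsuru} introduced $\varepsilon$-almost dual universal$_2$ hash
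functions, which can be implemented with shorter seeds \cite{H-T}.
The main theorem of Hayashi's paper \cite[Theorem 26]{Hay} says that they attain both
exponents, even when $\varepsilon$ grows polynomially.
It also says that the upper bounds given by smoothing R\'enyi entropy of order 2 decrease
at least this fast.
Our purpose is a simpler proof of this whole statement, which is Theorem \ref{main} below.

\subsection{Relation with existing proofs}
The proof in \cite{Hay} first derives a leftover hashing lemma from the theory of
$\delta$-biased ensembles \cite{DS05,FS08}.
It applies this lemma to a modified source, following Renner \cite{Renner}, and returns to the
true source by the triangle inequality or the Fannes inequality.

For the $L_1$ criterion, later papers found other routes, which also allow quantum side information.
Dupuis \cite{Dup} replaced smoothing by complex interpolation.
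Regula and Tomamichel \cite{RT} avoided the interpolation by a tighter smooth leftover hashing lemma.
Regula and Cheng \cite{RC} rewrote that lemma as a maximization over bounded tests under a
quadratic constraint, and used this form to simplify the R\'enyi bounds.
Their formulation is the closest to ours, and the $L_1$ half of Lemma \ref{tests} is a
classical counterpart of it.

For the modified mutual information, a short proof by Jensen's inequality is known in the
universal$_2$ case \cite{H-leaked}.
However, it needs small collision probabilities, which dual universality does not provide.
For example, if we discard one coordinate of $\FF_q^l$ and apply a dual universal$_2$ function
to the others, we get a $q$-almost dual universal$_2$ function under which some pairs of
inputs always collide.

Our proof averages a test on the key over the seed.
This device is familiar from the relation between extractors and samplers \cite{Vad}.
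We bound the averaged test by a one-line Fourier estimate, which is an adjoint form of the
estimate in \cite{DS05,FS08,Tsuru}.
The step that we have not found in earlier work is a test for the relative entropy
whose mean square is at most the relative entropy itself.
With this test, the same application of H\"older's inequality handles both criteria, and the
security bounds need no modification of the source.
Smoothing appears only because the theorem also makes a claim about the smoothing bounds.
For that claim we use the truncation of \cite{H-tight,Hay}, and include its short proof.

\subsection{Comparison of the two smoothing methods}
The paper \cite{Hay} also finds the exponents given by smoothing min entropy, and shows that
they are smaller \cite[Theorem 28 and Lemma 29]{Hay}.
The difficulty is that the reference distribution of Eve's variable need not be a product.
It is handled there by symmetrization, the method of types, and a variational formula.
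The recent converse in \cite{CGLQ} also uses symmetrization for this purpose.
We use the exponential tilting from the standard proof of Cram\'er's theorem \cite{DZ}.
Under the tilted distribution, Markov's inequality for a likelihood ratio, a standard tool of
information spectrum \cite{Han}, removes the difficulty in one step.
Table \ref{tab} compares the tools.
The results of \cite{Hay} on second order asymptotics and equivocation are separate from these
theorems and are not treated here.

\begin{table}[htb]
\caption{Summary of the tools.}\label{tab}
\centering
\begin{tabular}{|l|l|l|}
\hline
quantity & proof in \cite{Hay} & this paper\\ \hline
$L_1$ distinguishability & $\delta$-biased ensembles, leftover hashing, smoothing
& Parseval and H\"older (Theorem \ref{direct})\\ \hline
modified mutual information & the above and the Fannes inequality
& the same argument (Theorem \ref{direct})\\ \hline
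smoothing bounds, upper estimate & truncation & truncation (Lemma \ref{trunc})\\ \hline
smoothing of min entropy, lower estimate & Cram\'er, symmetrization, types, variational formula
& Chebyshev and Markov (Theorem \ref{exact})\\ \hline
\end{tabular}
\end{table}

\subsection{Organization}
Section \ref{s2} collects the definitions, and Section \ref{s3} constructs the tests.
Section \ref{s4} derives single-shot bounds, from which Section \ref{s5} reads off the main theorem.
The appendices prove the comparison of the two smoothing methods.
The main theorem does not depend on them.

\section{Preparation}\label{s2}
\subsection{Conditional R\'enyi entropies}
Let $P=P_{A,E}$ be a distribution on $\cA\times\cE$, where $\cA=\FF_q^l$ and $\cE$ is finite or countable.
We may assume $P_E(e)>0$ for all $e$, and we write $p_e(a):=P_{A|E}(a|e)$.
Throughout, $Q$ is a strictly positive distribution on $\cE$, and $P'$ is a sub-distribution on
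$\cA\times\cE$, that is, a non-negative function with sum at most $1$.
Logarithms are natural, and norms are taken with respect to the counting measure.
For $s>0$, we put
\begin{align*}
H_{1+s}(P'\|Q):=-\frac1s\log\sum_{a,e}P'(a,e)^{1+s}Q(e)^{-s},\qquad
H_{\infty}(P'\|Q):=-\log\sup_{a,e}\frac{P'(a,e)}{Q(e)} .
\end{align*}
The second quantity is the min entropy.
The two conditional R\'enyi entropies of $P$ are
$H_{1+s}^{\downarrow}:=H_{1+s}(P\|P_E)$ and $H_{1+s}^{\uparrow}:=\max_QH_{1+s}(P\|Q)$.
With $N_s(e):=P_E(e)\|p_e\|_{1+s}$, Jensen's inequality gives
\begin{align*}
\ee^{-sH_{1+s}(P\|Q)}=\sum_eQ(e)\Bigl(\frac{N_s(e)}{Q(e)}\Bigr)^{1+s}\ge\Bigl(\sum_eN_s(e)\Bigr)^{1+s},
\end{align*}
with equality for $Q=Q_s^\uparrow:=N_s/\sum_eN_s(e)$.
Hence we have the well-known expressions
\begin{align}
\ee^{-\frac{s}{1+s}H_{1+s}^{\uparrow}}=\sum_eP_E(e)\|p_e\|_{1+s},\qquad
\ee^{-sH_{1+s}^{\downarrow}}=\sum_eP_E(e)\|p_e\|_{1+s}^{1+s}. \label{ent}
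\end{align}
They show that both entropies lie in $[0,\log|\cA|]$, and that both are multiplied by $n$ when $P$ is
replaced by its $n$-fold product $P^n$.
At $s=0$, both are defined as the conditional entropy $H(A|E)$.

\subsection{Random hash functions and security criteria}
Let $f_\bX$ be a linear function on $\cA$, chosen by a seed $\bX$ independent of $(A,E)$, and let
$C_\bX$ be its kernel.
As in \cite{Hay}, we identify $f_\bX$ with the quotient map onto the key alphabet $\cB_\bX:=\cA/C_\bX$.
We call $f_\bX$ {\it $\varepsilon$-almost dual universal$_2$ with key size at most $\sM$} when
$|\cB_\bX|\le\sM$ and
\begin{align}
\Pr\{x\in C_\bX^\perp\}\le\frac{\varepsilon\sM}{|\cA|}\quad\text{for all }x\in\cA\setminus\{0\}. \label{dual}
\end{align}
For $\sM=q^m$ this is the definition in \cite{Tsuru,Hay}.
The condition remains true when $\sM$ is increased, so we allow any real $\sM\ge1$.
It is assumed throughout Sections \ref{s3} and \ref{s4}.

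Let $U_\bX$ be the uniform distribution on $\cB_\bX$.
The averaged $L_1$ distinguishability and modified mutual information are
\begin{align*}
\bar d:=\rE_\bX\|P_{f_\bX(A),E}-U_\bX\times P_E\|_1,\qquad
\bar I:=\rE_\bX D(P_{f_\bX(A),E}\|U_\bX\times P_E).
\end{align*}
They are denoted by $\rE_\bX d_1'$ and $\rE_\bX I'$ in \cite{Hay}.
We write $d_e$ and $I_e$ for the same quantities conditioned on $E=e$, so that
$\bar d=\sum_eP_E(e)d_e$ and $\bar I=\sum_eP_E(e)I_e$.

\subsection{Smoothing bounds}
Put $\eta(x,y):=xy-x\log x$. For $r\in\{1,\infty\}$, the smoothing bounds of \cite{Hay} are
\begin{align*}
\Delta_{d,1+r}(\sM,\varepsilon|P)&:=\inf_{Q,P'}\Bigl[2\|P-P'\|_1+\bigl(\varepsilon\sM\ee^{-H_{1+r}(P'\|Q)}\bigr)^{1/2}\Bigr],\\
\Delta_{I,1+r}(\sM,\varepsilon|P)&:=\inf_{P':P'_E\le P_E}\Bigl[\eta(\|P-P'\|_1,\log\sM)+\varepsilon\sM\ee^{-H_{1+r}(P'\|P_E)}\Bigr].
\end{align*}
For $r=\infty$ they are called $\Delta_{d,\min}$ and $\Delta_{I,\min}$ there.
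When $\log\sM\ge3$, the function $\eta(x,\log\sM)$ is increasing in $x\in[0,2]$, and on this interval
\begin{align}
\eta(x,\log\sM)\ge(\log\sM-1)x\ge\tfrac12(1+\log\sM)x. \label{eta}
\end{align}

\section{Security criteria as averaged tests}\label{s3}
By a test we mean a real function $w_\bX$ on $\cB_\bX$.
Its mean under $U_\bX$ is denoted by $\langle w_\bX\rangle$.
The next lemma is the only place where dual universality is used.

\begin{lem}\label{avg}
Assume that the tests $w_\bX$ take values in an interval of length $L$.
Then the function $g(a):=\rE_\bX[w_\bX(f_\bX(a))-\langle w_\bX\rangle]$ satisfies
\begin{align*}
\|g\|_\infty\le L,\qquad \|g\|_2^2\le\varepsilon\sM\,\rE_\bX\langle w_\bX^2\rangle .
\end{align*}
\end{lem}

\begin{IEEEproof}
The first bound is clear.
Put $g_\bX:=w_\bX\circ f_\bX-\langle w_\bX\rangle$.
The fibers of $f_\bX$ are the cosets of $C_\bX$ and have equal size.
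So $g_\bX$ is constant on these cosets, has sum zero, and satisfies
$\|g_\bX\|_2^2\le|\cA|\langle w_\bX^2\rangle$.
Fix a nontrivial additive character $\chi$ of $\FF_q$.
By the first two properties, the Fourier transform
$\hat g_\bX(x):=|\cA|^{-1/2}\sum_ag_\bX(a)\chi(x\cdot a)$ vanishes outside $C_\bX^\perp\setminus\{0\}$.
Parseval's identity, the Cauchy--Schwarz inequality, and \eqref{dual} now give
\begin{align*}
\|g\|_2^2=\sum_{x\ne0}|\rE_\bX\hat g_\bX(x)|^2
\le\sum_{x\ne0}\Pr\{x\in C_\bX^\perp\}\,\rE_\bX|\hat g_\bX(x)|^2
\le\frac{\varepsilon\sM}{|\cA|}\rE_\bX\|g_\bX\|_2^2 ,
\end{align*}
which implies the second bound.
\end{IEEEproof}

Next, we choose one test for each criterion.

\begin{lem}\label{tests}
For each $e\in\cE$, there are real functions $u_e$ and $v_e$ on $\cA$ such that
\begin{align}
d_e&=\sum_ap_e(a)u_e(a), & \|u_e\|_\infty&\le2, & \|u_e\|_2^2&\le\varepsilon\sM, \label{u}\\
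I_e&=\sum_ap_e(a)v_e(a), & \|v_e\|_\infty&\le1+\log\sM, & \|v_e\|_2^2&\le\varepsilon\sM I_e. \label{v}
\end{align}
\end{lem}

\begin{IEEEproof}
Let $y_\bX(b):=|\cB_\bX|\,p_e(f_\bX^{-1}(b))\in[0,\sM]$ be the density of the key with respect to $U_\bX$,
and let $h(y):=y\log y-y+1$.
Since $\langle y_\bX\rangle=1$, we have
\begin{align*}
d_e=\rE_\bX\langle|y_\bX-1|\rangle,\qquad I_e=\rE_\bX\langle h(y_\bX)\rangle .
\end{align*}
On the other hand, for any tests, the function $g$ of Lemma \ref{avg} satisfies
\begin{align*}
\sum_ap_e(a)g(a)=\rE_\bX\langle(y_\bX-1)w_\bX\rangle .
\end{align*}
Hence the choice $w_\bX=\operatorname{sgn}(y_\bX-1)$ gives \eqref{u}.

For \eqref{v}, we choose $w_\bX=\phi(y_\bX)$, where $\phi(y):=h(y)/(y-1)$ and $\phi(1):=0$.
This gives the identity in \eqref{v}.
We have $h\ge0$, and $\log y\le y-1$ implies both
\begin{align*}
h(y)\le(y-1)^2\quad\text{and}\quad h(y)\le(y-1)\log y .
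\end{align*}
The first inequality gives $\phi^2\le h$, so that $\rE_\bX\langle w_\bX^2\rangle\le I_e$.
It also gives $-1\le\phi(y)\le0$ for $y\le1$.
The second gives $0\le\phi(y)\le\log\sM$ for $1\le y\le\sM$.
Thus Lemma \ref{avg} applies with $L=1+\log\sM$.
\end{IEEEproof}

\section{Secret key generation: Single-shot bounds}\label{s4}
\subsection{Direct evaluation of both criteria}
\begin{thm}\label{direct}
For $s\in(0,1]$, we have
\begin{align}
\bar d&\le2^{\frac{1-s}{1+s}}\bigl(\varepsilon\sM\ee^{-H_{1+s}^\uparrow}\bigr)^{\frac{s}{1+s}}, \label{dd}\\
\bar I&\le(1+\log\sM)^{1-s}\bigl(\varepsilon\sM\ee^{-H_{1+s}^\downarrow}\bigr)^{s}. \label{dI}
\end{align}
\end{thm}

\begin{IEEEproof}
For any real function $g$ on $\cA$, H\"older's inequality gives
\begin{align*}
\Bigl|\sum_ap_e(a)g(a)\Bigr|^{1+s}
\le\|p_e\|_{1+s}^{1+s}\Bigl(\sum_a|g(a)|^{2+\frac{1-s}{s}}\Bigr)^s
\le\|p_e\|_{1+s}^{1+s}\,\|g\|_\infty^{1-s}\,\|g\|_2^{2s}.
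\end{align*}
Taking $g=u_e$ and $g=v_e$, we obtain
\begin{align*}
d_e^{1+s}\le\|p_e\|_{1+s}^{1+s}\,2^{1-s}(\varepsilon\sM)^s,\qquad
I_e^{1+s}\le\|p_e\|_{1+s}^{1+s}\,(1+\log\sM)^{1-s}(\varepsilon\sM I_e)^s .
\end{align*}
We take the $(1+s)$-th root of the first inequality.
In the second we cancel $I_e^s$, the resulting bound being trivial if $I_e=0$.
Averaging over $e$ and using \eqref{ent} completes the proof.
\end{IEEEproof}

\begin{rem}
Theorem \ref{direct} already gives both exponents for $\bar d$ and $\bar I$.
Inequality \eqref{dd} is the classical form of the bound of Dupuis \cite{Dup}.
When $x:=\sM^s\ee^{-sH_{1+s}^\downarrow}\le1$ and $\varepsilon\ge1$, the right-hand side of \eqref{dI} is at most
$(\varepsilon+\log\sM)x$.
So it is at most the bound $\eta(x,\varepsilon+\log\sM)$ of \cite[Theorem 23]{Hay}.
\end{rem}

\subsection{Evaluation of the smoothing bounds}
It remains to place the smoothing bounds between the criteria and the exponents.
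One side follows from the same tests.

\begin{lem}\label{below}
We have $\bar d\le\Delta_{d,2}(\sM,\varepsilon|P)$.
If $\log\sM\ge3$, we also have $\bar I\le4\Delta_{I,2}(\sM,\varepsilon|P)$.
\end{lem}

\begin{IEEEproof}
Suppose that $\|g_e\|_\infty\le L$ for all $e$.
Writing $P=(P-P')+P'$ and applying the Cauchy--Schwarz inequality to the second part, we get
\begin{align*}
\sum_{a,e}P(a,e)g_e(a)\le L\|P-P'\|_1+\Bigl(\ee^{-H_2(P'\|Q)}\sum_eQ(e)\|g_e\|_2^2\Bigr)^{1/2}.
\end{align*}
The choice $g_e=u_e$ gives the first claim.
For $g_e=v_e$ and $Q=P_E$, the last term is at most $\sqrt{B\bar I}\le(B+\bar I)/2$, where
$B:=\varepsilon\sM\ee^{-H_2(P'\|P_E)}$.
Hence $\bar I\le2(1+\log\sM)\|P-P'\|_1+B$, and \eqref{eta} gives the second claim.
\end{IEEEproof}

The factor $4$ is absent in \cite[Theorem 15]{Hay}, but it does not affect any exponent.
For the other side, we treat the four smoothing bounds together by setting
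\begin{align}
(k,\,H_{1+s},\,Q_s):=
\begin{cases}
(2,\,H_{1+s}^\uparrow,\,Q_s^\uparrow)&\text{for }\Delta_{d,1+r},\\
(1,\,H_{1+s}^\downarrow,\,P_E)&\text{for }\Delta_{I,1+r},
\end{cases}
\qquad c:=k-\frac1r, \label{conv}
\end{align}
where $1/\infty=0$. In both cases $H_{1+s}=H_{1+s}(P\|Q_s)$.

\begin{lem}\label{trunc}
Assume that $\log\sM\ge3$, and let $s\in(0,r]$ be finite.
With $\delta:=(\sM\ee^{-H_{1+s}})^{\frac{s}{1+cs}}$ defined by \eqref{conv} in each case, we have
\begin{align*}
\Delta_{d,1+r}(\sM,\varepsilon|P)\le(2+\sqrt\varepsilon)\,\delta,\qquad
\Delta_{I,1+r}(\sM,\varepsilon|P)\le(\varepsilon+\log\sM+|\log\delta|)\,\delta .
\end{align*}
\end{lem}

\begin{IEEEproof}
Put $\gamma:=\delta^c/\sM$ and $\rho(a,e):=P(a,e)/(\gamma Q_s(e))$, so that
$\sum_{a,e}P\rho^s=\gamma^{-s}\ee^{-sH_{1+s}}=\delta$.
Let $P'$ equal $P$ where $\rho\le1$, and $0$ elsewhere.
Then
\begin{align*}
\|P-P'\|_1\le\min\{\delta,1\},\qquad \sM\ee^{-H_{1+r}(P'\|Q_s)}\le\sM\gamma\delta^{1/r}=\delta^k .
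\end{align*}
The first bound holds because $\rho^s>1$ on the removed set.
The second holds because, on the remaining set, $\rho\le1$ (for $r=\infty$) and $\rho\le\rho^s$ (for $r=1$).
Substituting $P'$ and $Q_s$ into the definitions proves the lemma.
\end{IEEEproof}

\section{Secret key generation: Exponents}\label{s5}
Now we fix a key rate $R>0$ and positive numbers $\varepsilon_n$ with $\log\varepsilon_n=o(n)$.
This covers constant and polynomial $\varepsilon_n$.
We abbreviate $\Delta_{d,1+r}(\ee^{nR},\varepsilon_n|P^n)$ to $\Delta_{d,1+r}^{(n)}$, and likewise for $I$.
The exponents in \cite{Hay} are
\begin{align*}
e_d(R)&:=\max_{0\le s\le1}\frac{s(H_{1+s}^\uparrow-R)}{1+s}
=\max_{0\le t\le1/2}t\bigl(H_{\frac1{1-t}}^\uparrow-R\bigr), &
e_I(R)&:=\max_{0\le s\le1}s(H_{1+s}^\downarrow-R),\\
\tilde e_d(R)&:=\sup_{s\ge0}\frac{s(H_{1+s}^\uparrow-R)}{1+2s}, &
\tilde e_I(R)&:=\sup_{s\ge0}\frac{s(H_{1+s}^\downarrow-R)}{1+s}.
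\end{align*}
In the notation \eqref{conv}, each of them is the supremum of
\begin{align}
F(s):=\frac{s(H_{1+s}-R)}{1+cs} \label{F}
\end{align}
over finite $s\in[0,r]$, with $r=1$ in the first row and $r=\infty$ in the second.
We denote this supremum by $F^*$.
The main theorem is as follows.

\begin{thm}[{Hayashi \cite[Theorem 26]{Hay}}]\label{main}
For each $n$, let a linear random hash function on $\cA^n$ be $\varepsilon_n$-almost dual universal$_2$
with key size at most $\ee^{nR}$.
Then its criteria $\bar d_n$ and $\bar I_n$ for the source $P^n$ satisfy
\begin{align*}
\liminf_{n\to\infty}\frac{-1}{n}\log\bar d_n&\ge\liminf_{n\to\infty}\frac{-1}{n}\log\Delta_{d,2}^{(n)}\ge e_d(R),\\
\liminf_{n\to\infty}\frac{-1}{n}\log\bar I_n&\ge\liminf_{n\to\infty}\frac{-1}{n}\log\Delta_{I,2}^{(n)}\ge e_I(R).
\end{align*}
\end{thm}

\begin{IEEEproof}
The left inequalities follow from Lemma \ref{below}.
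For $P^n$ and $\sM=\ee^{nR}$, Lemma \ref{trunc} has $\delta=\ee^{-nF(s)}$, and its prefactors are $\ee^{o(n)}$.
Since $F(s)\to F(0)=0$ as $s\to0$, optimizing over $s$ shows that each of the four smoothing bounds
$\Delta^{(n)}$ satisfies
\begin{align}
\liminf_{n\to\infty}\frac{-1}{n}\log\Delta^{(n)}\ge F^*. \label{ach}
\end{align}
The case $r=1$ gives the right inequalities.
\end{IEEEproof}

In fact, \eqref{ach} is tight in all four cases. Appendix \ref{appA} proves the following theorem.

\begin{thm}\label{exact}
When $\cE$ is finite, we have
\begin{align*}
\lim_{n\to\infty}\frac{-1}{n}\log\Delta_{d,2}^{(n)}&=e_d(R), &
\lim_{n\to\infty}\frac{-1}{n}\log\Delta_{I,2}^{(n)}&=e_I(R),\\
\lim_{n\to\infty}\frac{-1}{n}\log\Delta_{d,\infty}^{(n)}&=\tilde e_d(R), &
\lim_{n\to\infty}\frac{-1}{n}\log\Delta_{I,\infty}^{(n)}&=\tilde e_I(R).
\end{align*}
\end{thm}

The second row is \cite[Theorem 28]{Hay}.
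The limit for $\Delta_{d,2}^{(n)}$ is shown in \cite{Hay} above a critical rate, and for all rates it also
follows from the recent converses \cite{RC,CGLQ}.
The next lemma, proved in Appendix \ref{appB}, compares the two rows.

\begin{lem}\label{strict}
Let $\cE$ be finite.
If $R<H(A|E)$ and $P_{A|E}(a|e)$ is not constant on the support of $P$, then
$e_d(R)>\tilde e_d(R)$ and $e_I(R)>\tilde e_I(R)$.
Otherwise, both relations are equalities.
\end{lem}

This is \cite[Lemma 29]{Hay} with its hypotheses made precise.
The restriction on $R$ is implicit there, and the non-uniformity condition is stated here in its
necessary and sufficient form.

\section{Conclusion}
We have written both security criteria as expectations of averaged tests.
Dual universality bounds the $\ell_2$ norm of such a test, and H\"older's inequality turns this
bound into the exponents of \cite{Hay}.
The proof also shows why the criteria lead to different entropies.
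For the $L_1$ criterion we take a root before averaging over Eve's variable, which produces $H_{1+s}^\uparrow$.
For the modified mutual information the factor $I_e^s$ cancels and no root is taken, which
produces $H_{1+s}^\downarrow$.
Finally, the exact exponents of all four smoothing bounds come from the single function \eqref{F}.

\appendices
\section{Proof of Theorem \ref{exact}}\label{appA}
By \eqref{ach}, it is enough to show $\limsup_n\frac{-1}{n}\log\Delta^{(n)}\le F^*$.
We keep the notation \eqref{conv}.

First, we tilt the source.
For $s\ge0$, put $\psi(s):=sH_{1+s}$, which is smooth by \eqref{ent}.
On the support of $P$, define
\begin{align*}
Z_s(a,e):=\log\frac{Q_s(e)}{P(a,e)},\qquad V_s(a,e):=P(a,e)\,\ee^{\psi(s)-sZ_s(a,e)}.
\end{align*}
Then $V_s$ is a distribution.
For the $L_1$ criterion, its marginal on $\cE$ is proportional to $N_s^{1+s}Q_s^{-s}$, and therefore equals $Q_s$.
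For the other criterion, $Q_s$ does not depend on $s$.
In both cases $\sum_{a,e}V_s\,\partial_sZ_s=0$, because $\sum_e\partial_sQ_s(e)=0$.
So, differentiating $\sum_{a,e}V_s=1$, we find that $Z_s$ has mean $\psi'(s)$ under $V_s$.

Next, fix $s$, and take any pair $(P',Q)$ allowed in the definition of $\Delta^{(n)}$, where $Q=P_E^n$ for the
modified mutual information.
Let $T$ be the set of $(a,e)$ in the support of $P^n$ such that
\begin{align*}
\Bigl|\sum_{i=1}^nZ_s(a_i,e_i)-n\psi'(s)\Bigr|\le n^{2/3}\quad\text{and}\quad Q(e)\le4Q_s^n(e).
\end{align*}
Under $V_s^n$, each condition fails with probability at most $1/4$ for large $n$.
For the first, this is Chebyshev's inequality.
The second is trivial for the modified mutual information.
For the $L_1$ criterion it is Markov's inequality, because $e$ has distribution $Q_s^n$ and so $Q(e)/Q_s^n(e)$ has mean $1$.
Hence $V_s^n(T)\ge1/2$.
With $\alpha:=\psi(s)-s\psi'(s)$, the definitions of $V_s$ and $Z_s$ give
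\begin{align}
P^n(T)\ge\ee^{-n\alpha-o(n)},\qquad
\sum_{(a,e)\in T}Q(e)\le\ee^{n\psi'(s)+o(n)}P^n(T), \label{T}
\end{align}
where the terms $o(n)$ do not depend on $(P',Q)$.

If $P'(T)\le P^n(T)/2$, then $\|P^n-P'\|_1\ge\ee^{-n\alpha-o(n)}$.
Otherwise, \eqref{T} gives
\begin{align*}
\ee^{-H_{1+r}(P'\|Q)}\ge\frac{P'(T)^{1+1/r}}{\sum_{(a,e)\in T}Q(e)}\ge\ee^{-n(\alpha/r+\psi'(s))-o(n)} .
\end{align*}
Here the first step is the Cauchy--Schwarz inequality for $r=1$, and is immediate for $r=\infty$.
Both terms in the definition of $\Delta^{(n)}$ are non-negative, and by \eqref{eta} the first is at least
$\|P^n-P'\|_1$ for large $n$.
Therefore, for every $s\ge0$,
\begin{align}
\limsup_{n\to\infty}\frac{-1}{n}\log\Delta^{(n)}\le\max\{\alpha,\beta\},\qquad
\beta:=\frac{\alpha/r+\psi'(s)-R}{k}. \label{ab}
\end{align}

Finally, we choose $s$.
Put $G(s):=(1+cs)F'(s)$.
From $\psi=sR+(1+cs)F$ we get $\psi'=R+cF+G$, and hence
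\begin{align*}
\alpha=F(s)-sG(s),\qquad\beta=F(s)+\frac{1-s/r}{k}\,G(s).
\end{align*}
If $G(0)\le0$, we take $s=0$.
If $G$ has a zero at a finite $s\in[0,r]$, we take that $s$.
In both cases $\max\{\alpha,\beta\}=F(s)\le F^*$.
In the remaining case, $G>0$ on the whole interval, so that $\alpha\le F^*$ there.
For $r=1$, we take $s=1$, which gives $\beta=F(1)$.
For $r=\infty$, the function $F$ is bounded while $\int_0^\infty\frac{ds}{1+cs}=\infty$.
Thus $\inf_sG(s)=0$, and $\inf_s\beta\le F^*$.
In every case, \eqref{ab} yields the desired inequality.
\hfill$\blacksquare$

\section{Proof of Lemma \ref{strict}}\label{appB}
Let $m_s(e):=(\sum_ap_e(a)^{1+s})^{1/s}$, which is the power mean of order $s$ of the values $p_e(a)$ under $p_e$.
By \eqref{ent}, $\ee^{-H_{1+s}^\downarrow}$ and $\ee^{-H_{1+s}^\uparrow}$ are the power means of $m_s(e)$ under $P_E$
of orders $s$ and $s/(1+s)$, respectively.
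A power mean is continuous in its order on $[0,\infty]$, and it is strictly increasing unless the averaged
values are all equal.
Hence both entropies are continuous in $s\in[0,\infty]$, with value $H(A|E)$ at $s=0$.
They are constant if $P_{A|E}$ is constant on the support of $P$, and strictly decreasing otherwise.
In particular, all four exponents vanish when $R\ge H(A|E)$.

The map $s\mapsto\sigma:=s/(1+s)$ is a bijection from $[0,\infty]$ to $[0,1]$, and
$\frac{\sigma}{1+(k-1)\sigma}=\frac{s}{1+ks}$.
So, for either criterion, the exponents for $r=1$ and $r=\infty$ are respectively
\begin{align*}
\max_{s\in[0,\infty]}\frac{s}{1+ks}(H_{1+\sigma}-R)\quad\text{and}\quad
\max_{s\in[0,\infty]}\frac{s}{1+ks}(H_{1+s}-R).
\end{align*}
They agree when the entropy is constant.
Suppose that it is strictly decreasing and that $R<H(A|E)$.
Then the second maximum is positive, and so it is attained at some $s>0$.
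At this point $\sigma<s$, which gives $H_{1+\sigma}>H_{1+s}$.
Hence the first maximum is strictly larger.
\hfill$\blacksquare$

\end{document}
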